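\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\td}{\,\mathrm{d}}

\title[The $\mu$-function of a $p$-adic covering group]
{A short proof of the formula for the Harish-Chandra $\mu$-function
of a $p$-adic covering group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite central cover $G$ of a reductive $p$-adic group and a supercuspidal
representation of a maximal Levi subgroup. Its Harish-Chandra $\mu$-function is a rational
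function of one variable, for which there is an explicit formula, due to Silberger for
reductive groups and to Flikkema--Solleveld and Heiermann for covers. We give a short proof.
The main step shows that the constant term of the Laurent expansion of $\mu$ at zero is a
positive multiple of the trace of a nonzero idempotent in the Hecke algebra of $G$. Such a
trace is positive, and the formula follows by counting zeros and poles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the explicit formula for the Harish-Chandra $\mu$-function
of a covering group. Throughout, $G$ is a topological central extension, with finite kernel,
of a connected reductive group $G'$ over a non-archimedean local field. The case $G=G'$ is
allowed. For the basic representation theory of such groups we refer to \cite{Li,FP,KS}.

We first recall the objects involved. Let $P=MU_P$ and $Q=MU_Q$ be parabolic subgroups with a
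common Levi factor, and let $\pi$ be an irreducible smooth representation of $M$. The
intertwining operator $J_{Q|P}(\pi):I_P^G(\pi)\to I_Q^G(\pi)$ is obtained, by rational
continuation in an unramified twist of $\pi$, from
\begin{equation}\label{eq:J}
(J_{Q|P}(\pi)f)(g)=\int_{(U_P\cap U_Q)\backslash U_Q}f(ug)\td u .
\end{equation}
Flikkema and Solleveld \cite{FS} state two theorems about these operators. The first involves
the Hermitian dual $\overline\pi^\vee$ of $\pi$.

\begin{thm}\label{thm:A}
For $f_1\in I_P^G(\pi)$ and $f_2\in I_Q^G(\overline\pi^\vee)$,
\[
\langle J_{Q|P}(\pi)f_1,f_2\rangle=\langle f_1,J_{P|Q}(\overline\pi^\vee)f_2\rangle ,
\]
as rational functions of an unramified twist of $\pi$.
\end{thm}

Now let $\sigma$ be an irreducible supercuspidal representation of $M$, and let $\chi$ run
through the torus $X_\nr(M)$ of unramified characters. On $I_P^G(\sigma\otimes\chi)$ the
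operator $J_{P|\bar P}J_{\bar P|P}$ is a scalar $j(\sigma\otimes\chi)$, and $\mu=1/j$ up to a
positive constant, which we ignore. The function $\mu$ is a product of factors $\mu_\alpha$
indexed by the positive reduced roots. Here $\mu_\alpha$ is the $\mu$-function of $M$ inside a
Levi subgroup $M_\alpha$ in which $M$ is maximal. It depends only on $z=\chi(h_\alpha^\vee)$,
for the element $h_\alpha^\vee\in M$ recalled in Paragraph \ref{par:rational}. The main
theorem is the following.

\begin{thm}\label{thm:B}
There are a unitary representation $\sigma_0\in\sigma\cdot X_\nr(M)$ and real numbers $c>0$
and $q,q'\geq1$ such that
\begin{equation}\label{eq:main}
\mu_\alpha(\sigma_0\otimes\chi)=c\cdot
\frac{(1-z)(1-z^{-1})}{(1-qz)(1-qz^{-1})}\,
\frac{(1+z)(1+z^{-1})}{(1+q'z)(1+q'z^{-1})}.
\end{equation}
\end{thm}

For reductive groups this is \cite[Theorem 1.6]{Sil}, which builds on work of Harish-Chandra.
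Heiermann \cite[Corollaire 1.4]{Hei2} gave a complete version of that proof and extended it to
covers. It passes through the reducibility of $I_P^G(\sigma\otimes\chi)$, Casselman's criterion
for square integrability, and the identification of the residues of $\mu$ with formal degrees.
The approach of \cite{FS} is to count zeros and poles on $\mathbb P^1(\C)$. We keep their plan,
which has three steps:
\begin{enumerate}
\item[(A)] $\mu_\alpha$ does not vanish at $z=0$ or $z=\infty$;
\item[(B)] for suitable $\sigma_0$, its zeros in $\C^\times$ lie in $\{\pm1\}$ and have order
at most two;
\item[(C)] each of these zeros forces two real poles.
\end{enumerate}

The hardest step is (A), and our main contribution is a new proof of it. In \cite{FS} it is
approached through volume estimates and the limit of $J_{\bar P|P}$ at infinity (see however
Remark \ref{rem:limit}). We use Bernstein's theorem that the representation induced from the
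universal unramified twist of $\sigma$ is finitely generated and projective. This yields a
vector $f_0$ and a linear form $\ell$ on that representation such that the Laurent expansion
of $\mu_\alpha$ at $z=0$ is
\[
\sum\nolimits_{n\in\Z}\ell(z^nf_0)\,z^{-n}.
\]
The constant term $\ell(f_0)$ is a positive multiple of $e(1)$, for a nonzero idempotent
$e\in C_c^\infty(G)$. Hence it is positive. This gives (A), and also the sign of $c$.

The model for this expansion is Opdam's generating function for the trace of an affine Hecke
algebra \cite[Theorem 1.14]{Opd}. That inverses of intertwining operators lead to compactly
supported functions is known from \cite{Hei1}, and their link with second adjointness from
\cite{BK}. The positivity of $e(1)$ is a version of Kaplansky's theorem on group rings
\cite{Kap}. We prove what we need of these ideas directly.

Step (B) is Waldspurger's argument \cite[\S IV.1]{Wal}, see also \cite[2.2]{Hei2}. Step (C) is
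the classical complementary series argument \cite{Sil2}, used in \cite{FS} as well. It is short
here because step (B) shows that the relevant family of operators starts at the identity.

Altogether, our proof of Theorem \ref{thm:B} rests on the five general facts listed in
Section \ref{sec:notation}. It needs no reducibility criteria, asymptotics of matrix
coefficients, formula for formal degrees or volume estimates. It does not need Theorem
\ref{thm:A} either. For completeness, Section \ref{sec:adjoint} derives that theorem by the
familiar unfolding of the integrals.

\section{Notation and standard facts}\label{sec:notation}

\noindent
$G\to G'$: the covering, over a local field $F$ of any characteristic\\
$P=MU_P$, $\bar P=MU_{\bar P}$: opposite parabolic subgroups, with canonically lifted
unipotent radicals\\
$K$: preimage of a special maximal compact subgroup in good position relative to $M$\\
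$\delta_P(m)$: the factor by which conjugation by $m\in M$ multiplies volumes in $U_P$\\
$I_P^G$, $r_{\bar P}$: normalized parabolic induction and normalized Jacquet functor\\
$M^1$, $G^1$: the common kernels of the unramified characters of $M$ and of $G$\\
$B=\C[M/M^1]$: the ring of regular functions on $X_\nr(M)$\\
$[m]\in B$: the function $\chi\mapsto\chi(m)$\\
$\ct(b)$: the constant term of $b\in B$, that is, the coefficient of $[1]$\\
$V_\pi\otimes B$: the universal unramified twist of $(\pi,V_\pi)$, on which $m$ acts by
$\pi(m)\otimes[m]$

\medskip
The group $G$ acts on functions by right translation. Haar measures on $G$, $M$ and $U_P$ give
volume $1$ to the intersection with $K$. Sesquilinear forms are linear in the first variable,
and induced representations are paired by
$\langle f,f'\rangle=\int_K\langle f(k),f'(k)\rangle\td k$.

We use the following facts. Some of the references assume that $\ker(G\to G')$ is cyclic. This
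loses nothing, because that kernel acts on an irreducible representation by a character.

\medskip\noindent
\textbf{(F1) Rationality} \cite[Th\'eor\`eme IV.1.1]{Wal}, \cite[\S2.4]{Li}.
For $\pi\otimes\chi$, the integral \eqref{eq:J} converges absolutely against every smooth linear
form on $V_\pi$, provided that $\langle\operatorname{Re}\chi,\alpha^\vee\rangle$ is large for all
roots $\alpha$ that are positive for $P$ and negative for $Q$. For some nonzero $b\in B$, the
operators $b(\chi)J_{Q|P}(\pi\otimes\chi)$ are the specializations of a $B$-linear $G$-map
$I_P^G(V_\pi\otimes B)\to I_Q^G(V_\pi\otimes B)$.

\medskip\noindent
\textbf{(F2) The function $j$} \cite[\S IV.3]{Wal}, \cite[\S2.4]{Li}.
The scalar $j(\sigma\otimes\chi)$ is rational in $\chi$ and independent of $P$. It depends only
on the isomorphism class of $\sigma\otimes\chi$, and it is invariant under $N_G(M)$.

\medskip\noindent
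\textbf{(F3) Supercuspidal representations} \cite[\S\S VI.2--VI.3]{Ren}, \cite{FP}.
Some unramified twist of $\sigma$ is unitary. The restriction of $\sigma$ to $M^1$ is a finite
direct sum of irreducible representations with compactly supported matrix coefficients.

\medskip\noindent
\textbf{(F4) Bernstein's projective module} \cite[\S VI.10.1]{Ren}, \cite[\S9]{FP}.
The smooth $G$-representation $I_P^G(V_\sigma\otimes B)$ is finitely generated and projective.
This follows from the same properties of $V_\sigma\otimes B$ by the second adjointness theorem
(for covers see also \cite[Theorem 3.10]{KS}), whose proof does not involve $\mu$.

\medskip\noindent
\textbf{(F5) The geometric lemma} \cite[Theorem 5.2]{BZ}, \cite[\S2.2]{Li}.
Let $M$ be maximal. Either $N_G(M)=M$, or $N_G(M)=M\sqcup Mw$ with $w\in K$ and
$wPw^{-1}=\bar P$. Let $W$ be a smooth $M$-representation whose proper Jacquet modules vanish.
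Write $W^w$ for $W$ with $m$ acting as $wmw^{-1}$, and put $W^w=0$ if $N_G(M)=M$. There are
exact sequences, natural in $W$,
\begin{align}
&0\to W\to r_{\bar P}I_P^G(W)\to W^w\to0, \label{eq:GL1}\\
&0\to W^w\to r_{\bar P}I_{\bar P}^G(W)\to W\to0. \label{eq:GL2}
\end{align}
The surjections come from $f\mapsto f(w)$ and $f\mapsto f(1)$, respectively. In \eqref{eq:GL1},
$W$ is the image of the space $I_P^G(W)^\circ$ of functions supported in $PU_{\bar P}$.
Restriction identifies that space with $C_c^\infty(U_{\bar P},W)$.

\section{Adjointness of the intertwining operators}\label{sec:adjoint}

This section is independent of the next one, and $M$ is an arbitrary Levi subgroup.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Twisting $\pi$ by $\chi$ twists $\overline\pi^\vee$ by $\bar\chi^{-1}$. By (F1), both sides are
rational in $\chi$, and both are given by absolutely convergent integrals on a common nonempty
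open set. So we may assume absolute convergence.

Put $N=U_P\cap U_Q$ and $\Phi(g)=\langle f_1(g),f_2(g)\rangle$. The roots in $U_P$ outside $N$
are opposite to those in $U_Q$ outside $N$. Hence $\delta_{MN}=(\delta_P\delta_Q)^{1/2}$, and
$\Phi(mng)=\delta_{MN}(m)\Phi(g)$ for $m\in M$, $n\in N$. Choose a Bruhat function for the
closed subgroup $MN$, that is, a continuous $\beta\geq0$ on $G$ with
$\int_M\int_N\beta(mng)\delta_{MN}(m)\td n\td m=1$ for all $g$. Since $G=QK$ and
$Q\cap K=(M\cap K)(U_Q\cap K)$,
\begin{align*}
\int_G(\beta\Phi)(g)\td g&=\int_K\int_{U_Q}\int_M(\beta\Phi)(muk)\td m\td u\td k\\
&=\int_K\int_{N\backslash U_Q}\Phi(uk)\td u\td k=\langle J_{Q|P}(\pi)f_1,f_2\rangle .
\end{align*}
The same computation with $|\Phi|$ justifies the use of Fubini's theorem, because the last
integral over $K$ is a finite sum. With $P$ in place of $Q$, the left hand side unfolds to
$\langle f_1,J_{P|Q}(\overline\pi^\vee)f_2\rangle$.
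\end{proof}

The proof applies unchanged to the contragredient and the bilinear pairing.

\section{Zeros and poles of the \texorpdfstring{$\mu$}{mu}-function}

We turn to Theorem \ref{thm:B}. After replacing $G$ by $M_\alpha$, we may assume that $M$ is
maximal and $\mu=\mu_\alpha$. By (F3) we may also assume that $(\sigma,V)$ is unitary. Let
$\omega$ be its central character, and abbreviate
\[
U=U_P,\quad \bar U=U_{\bar P},\quad \delta=\delta_P,\quad
\Sigma=V\otimes B,\quad \I=I_P^G(\Sigma),\quad \bar\I=I_{\bar P}^G(\Sigma).
\]

\subsection{\texorpdfstring{$\mu$}{mu} as a function of one variable}\label{par:rational}

Our first task is to define the variable $z$ and to find a denominator for the intertwining
operators.

Since $M$ is maximal, $(M\cap G^1)/M^1$ is infinite cyclic and $\delta$ is injective on it.
If $w$ exists, it inverts $\delta$, so it acts on this group by inversion. Let $M_\sigma^2$ be
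the common kernel of the finite group
$X_\nr(M,\sigma)=\{\chi:\sigma\otimes\chi\cong\sigma\}$. Let $h=h_\alpha^\vee$ represent the
generator of $(M_\sigma^2\cap G^1)/M^1$ with $\delta(h)>1$, and put $z=[h]\in B$. Twisting
$\sigma$ does not change $h$. Interchanging $P$ and $\bar P$ replaces $z$ by $z^{-1}$.

Choose $a\in Z(M)\cap G^1$ such that, for $n\to\infty$,
\[
U_n=a^n(U\cap K)a^{-n}\ \text{ increases to }U,\qquad
\bar U_n=a^n(\bar U\cap K)a^{-n}\ \text{ decreases to }\{1\}.
\]
To find it, take an element of $M\cap G^1$ with $\delta>1$ that lies over the split centre of
the image of $M$ in $G'$, and raise it to a sufficiently divisible power. Comparing central
characters gives $Z(M)\subset M_\sigma^2$. Hence $[a]=z^\nu$ for an integer $\nu>0$, and $a$
acts on $\Sigma$ by the unit $\zeta=\omega(a)z^\nu$. On $\I$ and on $\bar\I$ we define
\[
Tf=\delta(a)^{1/2}\zeta^{-1}\,af .
\]
This operator commutes with all $B$-linear $G$-maps. In the sequences \eqref{eq:GL1} and
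\eqref{eq:GL2} for $W=\Sigma$, it acts on $\Sigma$ as $1$ and on $\Sigma^w$ as
\[
\kappa=\omega(waw^{-1}a^{-1})\,z^{-2\nu}.
\]
If $N_G(M)=M$ we put $\kappa=0$. In both cases we set $D=1-\kappa\in\C[z,z^{-1}]$.

\begin{lem}\label{lem:denominator}
The operators $R=DJ_{\bar P|P}$ and $\bar R=DJ_{P|\bar P}$ are regular: they define $B$-linear
$G$-maps $R:\I\to\bar\I$ and $\bar R:\bar\I\to\I$. The scalar $\bar RR=D^2j$ lies in
$\C[z,z^{-1}]$.
\end{lem}

\begin{proof}
By (F1), $\Lambda(f)=(J_{\bar P|P}f)(1)$ defines a $B$-linear map
$\I\to V\otimes\operatorname{Frac}(B)$. It is $\bar U$-invariant and satisfies
$\Lambda\circ T=\Lambda$. For $f\in\I^\circ$ it is given by a finite sum:
\begin{equation}\label{eq:opencell}
\Lambda(f)=\int_{\bar U}f(\bar u)\td\bar u\in\Sigma .
\end{equation}
For any $f\in\I$, \eqref{eq:GL1} shows that $(T-\kappa)f$ has the same image in $r_{\bar P}\I$
as an element of $\I^\circ$. Therefore $D\Lambda(f)=\Lambda((T-\kappa)f)\in\Sigma$. Applied to
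the translates of $f$, this says that $Rf\in\bar\I$. The same argument works for $\bar R$,
with $a^{-1}$ in place of $a$, which changes $D$ by a unit.

It follows that $D^2j\in B$. This function is invariant under translation by $X_\nr(M,\sigma)$,
by (F2). It is also invariant under the unramified characters of $G$, because multiplication by
such a character commutes with the integrals \eqref{eq:J}. So it is a linear combination of
elements $[m]$ with $m\in M_\sigma^2\cap G^1$, that is, of powers of $z$.
\end{proof}

From now on we regard $j$ and $\mu$ as rational functions of $z$.

\subsection{The expansions at zero and infinity}

Here we carry out step (A). Fix a unit vector $v$ in an irreducible $M^1$-subrepresentation of
$V$, and put $\xi=v\otimes1\in\Sigma$. Define a linear form $\lambda$ on $\Sigma$ by
\[
\lambda(v'\otimes b)=\langle v',v\rangle\ct(b).
\]
Let $f_0\in\I$ be the function with support $P\bar U_0$ and value $\xi$ on $\bar U_0$. Let
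$\bar f_0\in\bar\I$ be the function with support $\bar PU_0$ and value $\xi$ on $U_0$. By
\eqref{eq:opencell} and its analogue for $\bar R$,
\begin{equation}\label{eq:values}
(Rf_0)(1)=(\bar R\bar f_0)(1)=D\xi .
\end{equation}
The function $T^nf_0$ has support $P\bar U_n$ and value $\delta(a)^n\xi$ on $\bar U_n$. The
function $T^n\bar f_0$ has support $\bar PU_n$ and value $\xi$ on $U_n$. As $\bar U_n$ has
volume $\delta(a)^{-n}$, we get for $n\geq0$
\begin{equation}\label{eq:T}
\int_{\bar U_0}\bar u\,T^nf_0\td\bar u=f_0,\qquad
T^n\bar f_0=\int_{U_n}u\bar f_0\td u .
\end{equation}

\begin{lem}\label{lem:ell}
There is a $\bar U_0$-invariant linear form $\ell:\I\to\C$ such that, for every $f\in\I$, the
function $s(f):g\mapsto\ell(gf)$ lies in $C_c^\infty(G)$ and
\begin{equation}\label{eq:ell}
\int_U\ell(uf)\td u=\lambda(f(1)).
\end{equation}
\end{lem}

\begin{proof}
For $\eta\in\Sigma$, the function $m\mapsto\lambda(m\eta)$ is supported on finitely many cosets
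of $M^1$, so it has compact support by (F3). As $G=UMK$, it follows that
$f\mapsto\lambda\circ f$ is a $G$-map $\I\to C_c^\infty(U\backslash G)$. Integration over $U$
maps $C_c^\infty(G)$ onto $C_c^\infty(U\backslash G)$. Since $\I$ is projective, our map lifts
to a $G$-map $s:\I\to C_c^\infty(G)$. Then $\ell(f)=s(f)(1)$ has all the required properties,
except perhaps the invariance.

Since $\I$ is finitely generated, all the functions $s(f)$ are left invariant under one open
subgroup. So $\ell$ is $\bar U_n$-invariant for some $n$, and $\ell\circ T^n$ is
$\bar U_0$-invariant. We replace $\ell$ by $\ell\circ T^n$. The supports remain compact. Also
\eqref{eq:ell} is preserved, because conjugation by $a^n$ multiplies $\mathrm{d}u$ by
$\delta(a)^n$, while $(T^nf)(1)=\delta(a)^nf(1)$.
\end{proof}

\begin{lem}\label{lem:positive}
The number $\ell(f_0)$ is real and positive.
\end{lem}

\begin{proof}
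Put $\epsilon=s(f_0)$, so that $\epsilon(1)=\ell(f_0)$. This function is left
$\bar U_0$-invariant, and it is nonzero by \eqref{eq:ell}. We first show that it is a positive
multiple of an idempotent.

In this proof we scale the Haar measure of $G$ so that it equals
$\mathrm{d}m\td u\td\bar u$ on the open set of products $mu\bar u$. By \eqref{eq:ell},
\begin{align*}
(f_0*\epsilon)(g)=\int_Gf_0(y)\,\epsilon(y^{-1}g)\td y
&=\int_M\delta(m)^{1/2}\Big(\int_U\epsilon(u^{-1}m^{-1}g)\td u\Big)\,m\xi\td m\\
&=\int_M\lambda\big(m^{-1}\cdot f_0(g)\big)\,m\xi\td m .
\end{align*}
The map $\eta\mapsto\int_M\lambda(m^{-1}\eta)\,m\xi\td m$ is an $M$-endomorphism of $\Sigma$.
By Schur orthogonality on $M^1$, it sends $\xi$ to
\[
\int_{M^1}\langle v,\sigma(m)v\rangle\,\sigma(m)v\td m\otimes1=\gamma\xi,
\qquad \gamma=\int_{M^1}|\langle v,\sigma(m)v\rangle|^2\td m>0 .
\]
Every value of $f_0$ is a multiple of an $M$-translate of $\xi$, so $f_0*\epsilon=\gamma f_0$.
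The $G$-map $s$ commutes with right convolution, hence $\epsilon*\epsilon=\gamma\epsilon$. Thus
$e=\epsilon/\gamma$ is a nonzero idempotent.

We finish with the usual Hilbert space proof of Kaplansky's theorem. The subspace $e*L^2(G)$ of
$L^2(G)$ is closed and stable under right translations. So the orthogonal projection $\Pi$ onto
it commutes with right convolution. Let $e_C$ be the idempotent of a compact open subgroup $C$
with $e_C*e=e$, and put $p=\Pi e_C$. Then $p$ is right $C$-invariant, $e*p=p$, and
$p*e=\Pi e=e$. In particular $p\neq0$. As $G$ is unimodular,
\[
e(1)=(p*e)(1)=(e*p)(1)=p(1)=\langle p,e_C\rangle=\|p\|^2>0. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:expansion}
The Laurent expansion of $\mu$ at $z=0$ is
\[
S=\sum\nolimits_{n\in\Z}\ell(z^nf_0)\,z^{-n}.
\]
Its constant term is positive, and $\mu$ vanishes neither at $0$ nor at $\infty$.
\end{prop}

\begin{proof}
Write $\ell_\infty(f)=\lim_{n\to\infty}\ell(T^nf)$ whenever this limit exists. Clearly
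$\ell_\infty\circ T=\ell_\infty$. We compute it in three cases, with $b\in\C[z,z^{-1}]$
arbitrary.
\begin{enumerate}
\item[(i)] If $f$ has image $0$ in $r_{\bar P}\I$, then $\ell_\infty(f)=0$. Indeed, $f$ is a
finite sum of elements $\bar uf'-f'$, and $\ell(T^n\bar uf')=\ell(T^nf')$ as soon as
$a^n\bar ua^{-n}\in\bar U_0$.
\item[(ii)] By \eqref{eq:T}, $\ell(T^nbf_0)=\ell(bf_0)$ for all $n\geq0$. So
$\ell_\infty(bf_0)=\ell(bf_0)$.
\item[(iii)] By \eqref{eq:T}, \eqref{eq:ell} and \eqref{eq:values},
\[
\ell_\infty(b\bar R\bar f_0)=\lim_{n\to\infty}\int_{U_n}\ell(u\,b\bar R\bar f_0)\td u
=\lambda(bD\xi)=\ct(bD).
\]
\end{enumerate}
From (ii) we get
\[
\ell(\zeta^nbf_0)=\ell(T^n\zeta^nbf_0)=\delta(a)^{n/2}s(bf_0)(a^n).
\]
This vanishes for large $n$, because $s(bf_0)$ has compact support. Taking
$b=1,z,\dots,z^{\nu-1}$, we see that $S$ belongs to the field $\C((z))$. By construction
$\ell(bf_0)=\ct(bS)$.

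By \eqref{eq:values}, the function $D\bar f_0-Rf_0\in\bar\I$ vanishes at $1$. According to
\eqref{eq:GL2}, its image in $r_{\bar P}\bar\I$ is killed by $T-\kappa$. The same then holds for
the image in $r_{\bar P}\I$ of
\[
f=b\bar R(D\bar f_0-Rf_0)=bD\,\bar R\bar f_0-bD^2j\,f_0 .
\]
Now (i), (ii) and (iii) give
\[
0=\ell_\infty((T-\kappa)f)=\ell_\infty(Df)=\ct(bD^3)-\ct(bD^3jS).
\]
As $b$ is arbitrary, $D^3=D^3jS$ in $\C((z))$. Hence $jS=1$, which is the first claim.

The constant term of $S$ is positive by Lemma \ref{lem:positive}, so $\mu$ does not vanish at
$0$. Interchanging $P$ and $\bar P$ gives the same at $\infty$.
\end{proof}

\begin{rem}\label{rem:limit}
In \cite[\S4.3]{FS}, the nonvanishing at infinity is deduced from the assertion that the limit
of $J_{\bar P|P}$ for $z\to\infty$ is invertible. That assertion fails already for
$G=\mathrm{SL}_2(F)$ and trivial $\sigma$. There the limit sends a function $f$ on
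$(P\cap K)\backslash K=\mathbb P^1(F)$ to $k\mapsto\int_{\bar U_0}f(\bar uk)\td\bar u$. This
depends only on the integrals of $f$ over the finitely many residue discs, so the limit has
finite rank. Proposition \ref{prop:expansion} does not use this operator.
\end{rem}

\subsection{The zeros in \texorpdfstring{$\C^\times$}{C*}}

Next we describe $R$ at a zero of $\mu$. We write $R_\chi$ and $\bar R_\chi$ for the
specializations of $R$ and $\bar R$ at $\chi\in X_\nr(M)$. After restricting functions to $K$,
they are maps between spaces that do not depend on $\chi$. On the vectors fixed by an open
subgroup of $K$, they are finite matrices whose entries are regular functions of $\chi$.

\begin{lem}\label{lem:zeros}
Let $z_0\in\C^\times$ be a zero of $\mu$.
\begin{enumerate}
\item[(a)] The zero has order at most two, $|z_0|=1$, and $N_G(M)\neq M$.
\item[(b)] Let $\chi(h)=z_0$ and $\tau=\sigma\otimes\chi$. After interchanging $P$ and $\bar P$
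if necessary, there is an isomorphism $\varphi:\tau^w\to\tau$ such that
\begin{equation}\label{eq:residue}
(R_\chi f)(g)=\varphi(f(wg))\qquad\text{for all }f\in I_P^G(\tau),\ g\in G.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $j$ has a pole at $z_0$ and $D^2j$ has none, so $D(z_0)=0$. In particular
$\kappa\neq0$, so $w$ exists. The zeros of $D$ are simple, and they lie on the unit circle
because $\omega$ is unitary.

(b) Suppose that $R_\chi=0$ and $\bar R_\chi=0$. Along the curve $t\mapsto\chi\delta^t$, on which
$z=z_0\delta(h)^t$, we would then have $D^2j=\bar RR=O(t^2)$. Since the zero of $D$ is simple,
$j$ would be regular at $z_0$, a contradiction. By symmetry we may therefore assume that
$R_\chi\neq0$.

Then $f\mapsto(R_\chi f)(1)$ induces a nonzero $M$-map $r_{\bar P}I_P^G(\tau)\to\tau$. It vanishes
on $I_P^G(\tau)^\circ$, by \eqref{eq:opencell} and $D(z_0)=0$. By \eqref{eq:GL1} it has the form
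$f\mapsto\varphi(f(w))$ for a nonzero $M$-map $\varphi:\tau^w\to\tau$, which is an isomorphism by
irreducibility. Replacing $f$ by $gf$ gives \eqref{eq:residue}.
\end{proof}

\subsection{Hermitian forms and the poles}

It remains to produce poles from zeros, and to count.

\begin{lem}\label{lem:poles}
If $z_0\in\C^\times$ is a zero of $\mu$, then $\mu$ has a pole at $\rho z_0$ for some real
$\rho>0$ with $\rho\neq1$.
\end{lem}

\begin{proof}
As $|z_0|=1$, there is a unitary $\chi$ with $\chi(h)=z_0$. For $t\in\R$ put
$\tau_t=\sigma\otimes\chi\delta^t$. Suppose that the lemma fails, so that $j(\tau_t)\neq0$ for
all $t\neq0$. This assumption is symmetric in $P$ and $\bar P$, so we may assume
\eqref{eq:residue}. We will show that $I_P^G(\tau_t)$ is unitary for every $t\geq0$, and then
that this is impossible.

Realize all the $I_P^G(\tau_t)$ on the space $H$ of their restrictions to $K$. The inner product
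of $H$ is a $G$-invariant pairing between $I_P^G(\tau_t)$ and $I_P^G(\tau_{-t})$. The map
$f\mapsto\varphi^{-1}(f(w^{-1}\,\cdot\,))$ is an isomorphism
$I_{\bar P}^G(\tau_t)\to I_P^G(\tau_{-t})$. Composing it with $R_{\chi\delta^t}$, we obtain
$G$-maps
\[
A_t:I_P^G(\tau_t)\to I_P^G(\tau_{-t}),\qquad\text{with }A_0=\mathrm{id}_H
\text{ by \eqref{eq:residue}}.
\]
For every open subgroup $C\subset K$, they form a continuous family of operators on the finite
dimensional space $H^C$. They are invertible, because $\bar RR=D^2j$ does not vanish at
$\chi\delta^t$ for $t\neq0$.

The adjoint $A_t^*$ is also a $G$-map $I_P^G(\tau_t)\to I_P^G(\tau_{-t})$. By Frobenius
reciprocity, the space of such maps is isomorphic to
$\operatorname{Hom}_M(r_{\bar P}I_P^G(\tau_t),\tau_t)$. For $t\neq0$ it has dimension at most one,
by \eqref{eq:GL1}, since $\tau_t$ and $\tau_t^w\cong\tau_{-t}$ have different central characters.
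Hence $A_t^*=\theta_tA_t$ for a scalar $\theta_t$ of absolute value $1$, which is continuous in
$t$ and equals $1$ at $t=0$.

Take the continuous square root with $\theta_0^{1/2}=1$. On each $H^C$, the operators
$\theta_t^{1/2}A_t$ form a continuous path of invertible self-adjoint operators that starts at
the identity. So they are all positive definite, and $\langle\theta_t^{1/2}A_tf,f'\rangle$ is a
$G$-invariant inner product on $I_P^G(\tau_t)$.

For this inner product the operator $f\mapsto\int_{\bar U_0}\bar uaf\td\bar u$ has norm at most
$1$, being an average of unitary operators. By \eqref{eq:T}, the specialization of $f_0$ is an
eigenvector, with eigenvalue $\delta(a)^{-1/2}\zeta(\chi\delta^t)$ of absolute value
$\delta(a)^{t-1/2}$. For $t>1/2$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\mu$ has no zero in $\C^\times$, take $\sigma_0=\sigma$. Otherwise, by Lemma
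\ref{lem:zeros}(a), we can replace $\sigma$ by a unitary twist $\sigma_0$ for which $\mu$
vanishes at $z=1$. In that case $\sigma_0^w\cong\sigma_0$ by Lemma \ref{lem:zeros}(b), so
\[
(\sigma_0\otimes\chi)^w\cong\sigma_0\otimes\chi^w,\qquad\text{where }\chi^w(h)=\chi(h)^{-1}.
\]
This has two consequences. First, $\mu(z)=\mu(z^{-1})$ by (F2). Second, if $\mu$ vanishes at
$\chi(h)$, then $\chi^w\chi^{-1}\in X_\nr(M,\sigma)$ by Lemma \ref{lem:zeros}(b). That character
is then trivial on $h$, so $\chi(h)=\pm1$.

In either case, Proposition \ref{prop:expansion} and Lemma \ref{lem:zeros}(a) now show that all
zeros of $\mu$ on $\mathbb P^1(\C)$ lie in $\{\pm1\}$ and have order at most two. Let
$\varepsilon=\pm1$. If $\mu(\varepsilon)=0$, then Lemma \ref{lem:poles} and the symmetry of $\mu$
provide $q_\varepsilon>1$ such that $\varepsilon q_\varepsilon$ and $\varepsilon q_\varepsilon^{-1}$
are poles of $\mu$. Otherwise we put $q_\varepsilon=1$. Consider
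\[
\mu_0(z)=\prod_{\varepsilon=\pm1}
\frac{(1-\varepsilon z)(1-\varepsilon z^{-1})}
{(1-\varepsilon q_\varepsilon z)(1-\varepsilon q_\varepsilon z^{-1})},
\qquad \mu_0(0)=\mu_0(\infty)=\frac1{q_1q_{-1}} .
\]
Every zero of $\mu$ is a double zero of $\mu_0$. Every pole of $\mu_0$ is simple and is a pole of
$\mu$. So $\mu_0/\mu$ has no poles on $\mathbb P^1(\C)$, and $\mu=c\mu_0$ for some
$c\in\C^\times$. Finally, $c/(q_1q_{-1})$ is the constant term of the expansion of $\mu$ at $0$,
so $c>0$ by Proposition \ref{prop:expansion}. This is \eqref{eq:main} with $q=q_1$ and
$q'=q_{-1}$.
\end{proof}

\begin{thebibliography}{Opd03}

\bibitem[BK15]{BK} R. Bezrukavnikov and D. Kazhdan,
\emph{Geometry of second adjointness for $p$-adic groups},
Represent. Theory \textbf{19} (2015), 299--332.

\bibitem[BZ77]{BZ} I. N. Bernstein and A. V. Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups. I},
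Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[FP22]{FP} D. Fratila and D. Prasad,
\emph{Homological duality for covering groups of reductive $p$-adic groups},
Pure Appl. Math. Q. \textbf{18} (2022), 1867--1950; arXiv:2106.00437.

\bibitem[FS25]{FS} J. Flikkema and M. Solleveld,
\emph{Intertwining operators for representations of covering groups of reductive $p$-adic groups},
arXiv:2502.18128.

\bibitem[Hei01]{Hei1} V. Heiermann,
\emph{Une formule de Plancherel pour l'alg\`ebre de Hecke d'un groupe r\'eductif $p$-adique},
Comment. Math. Helv. \textbf{76} (2001), 388--415.

\bibitem[Hei25]{Hei2} V. Heiermann,
\emph{Sur quelques r\'esultats de Harish-Chandra pour les repr\'esentations des groupes
$p$-adiques, \'elargis aux extensions centrales}, arXiv:2506.21334.

\bibitem[Kap69]{Kap} I. Kaplansky,
\emph{Fields and rings}, University of Chicago Press, 1969.

\bibitem[KS22]{KS} E. Kaplan and D. Szpruch,
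\emph{A note on the representation theory of central extensions of reductive $p$-adic groups},
arXiv:2206.06905.

\bibitem[Li12]{Li} W.-W. Li,
\emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II.
Analyse harmonique locale},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 787--859.

\bibitem[Opd03]{Opd} E. M. Opdam,
\emph{A generating function for the trace of the Iwahori--Hecke algebra},
in: Studies in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003;
arXiv:math/0101006.

\bibitem[Ren10]{Ren} D. Renard,
\emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es \textbf{17}, Soci\'et\'e Math\'ematique de France, 2010.

\bibitem[Sil80a]{Sil2} A. J. Silberger,
\emph{Complementary series for $p$-adic groups. I},
Trans. Amer. Math. Soc. \textbf{259} (1980), 589--598.

\bibitem[Sil80b]{Sil} A. J. Silberger,
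\emph{Special representations of reductive $p$-adic groups are not integrable},
Ann. of Math. (2) \textbf{111} (1980), 571--587.

\bibitem[Wal03]{Wal} J.-L. Waldspurger,
\emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)},
J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
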